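\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage{times}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\hY}{\widehat{\mathcal{Y}}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\hQ}{\widehat{\mathfrak{Q}}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}

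\title{A short proof of the duality theorem for \'etale gerbes on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Y\to\B$ be a gerbe over an orbifold with finite group $G$, and let
$(\hY,c)$ be its dual. For $\B$ compact and symplectic, Tang and Tseng used
deformation quantization and Hochschild cohomology to identify the Chen-Ruan
ring of $\Y$ with the $c$-twisted orbifold cohomology ring of $\hY$. We give
a direct proof. Both de Rham complexes consist of the forms on the inertia
orbifold of $\B$ with values in one flat bundle, and both products come from
the multiplication in that bundle. The only representation theory needed is
Schur's lemma and the Wedderburn decomposition of $\C G$, and an almost
complex structure on $\B$ is enough. The same computation gives the duality
theorems for sheaves and for crossed product algebras.
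\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Fix a finite group $G$. A $G$-gerbe $\Y$ over an orbifold $\B$ is a family of
classifying orbifolds $BG$ parametrized by $\B$. Replacing each fiber by the
finite set $\hG$ of irreducible representations produces a covering $\hY$ of
$\B$. The representations themselves glue only up to scalars, and these
scalars define a flat $U(1)$-gerbe $c$ on $\hY$. Hellerman, Henriques,
Pantev, Sharpe and Ando \cite{HHPSA} conjectured that $\Y$ and $(\hY,c)$ have
the same conformal field theories. Tang and Tseng \cite{TT} established
several mathematical forms of this duality. The purpose of this paper is to
give a short proof of the principal one, which concerns Chen-Ruan cohomology.

\subsection{Chen-Ruan orbifold cohomology}
Let $w$ be the locally constant function on $\hY$ whose value at a
representation $\rho$ is $(\dim\rho/|G|)^2$.

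\begin{theorem}[see Theorem \ref{thm:main}]\label{intro:main}
Let $\Y$ be a $G$-gerbe over a compact almost complex orbifold $\B$. There is
an isomorphism of graded $\C$-algebras
\[
\Psi:H^\bullet_{orb}(\hY,c,\C)\longrightarrow H^\bullet_{\rm CR}(\Y,\C),
\]
and the orbifold Poincar\'e pairings satisfy
$\langle\Psi\beta_1,\Psi\beta_2\rangle^{\Y}
=\langle\beta_1,w\beta_2\rangle^{\hY}_c$.
\end{theorem}

The band of $\Y$ is arbitrary, and $\B$ need not be reduced. For a symplectic
orbifold with a compatible almost complex structure this is
\cite[Theorem 1.7 and Corollary 5.9]{TT}, with the same isomorphism (Remark
\ref{rmk:I}). The almost complex case answers the question raised at the end
of \cite[Sec.~4]{TT}.

Here is the idea. An element $q$ of an isotropy group of $\B$ has $|G|$ lifts
to $\Y$. Let $Z_q$ be the space of linear combinations of these lifts that
commute with $G$. A form on the inertia orbifold $I\Y$ is the same thing as a
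$Z$-valued form on $I\B$. By Schur's lemma, $Z_q$ is a sum of lines, one for
each $\rho\in\hG$ fixed by $q$. These lines, with the multiplication that
they inherit from the isotropy groups of $\Y$, are the inner local system of
$c$. So a twisted form on $I\hY$ is also the same thing as a $Z$-valued form
on $I\B$.

\subsection{Sheaves and crossed products}
The computation behind Theorem \ref{intro:main} also gives
\cite[Theorems 1.4 and 1.2]{TT}. Neither is used in the proof of Theorem
\ref{intro:main}.

\begin{theorem}[see Theorems \ref{thm:sheaves} and \ref{thm:morita}]
\label{intro:sheaves}
Sheaves on $\Y$ and $c$-twisted sheaves on $\hY$ form equivalent categories.
The crossed product algebras of $\Y$ are Morita equivalent to the
corresponding $c$-twisted crossed product algebras of $\hY$.
\end{theorem}

We do not treat the computations of Hochschild cohomology and of
Gromov-Witten invariants in \cite{TT}.

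\subsection{Earlier work}
The proof of Theorem \ref{intro:main} in \cite{TT} begins with a Morita
equivalence, which is applied to deformation quantizations of $\Y$ and
$(\hY,c)$. Their Hochschild cohomologies are computed by \cite{PPTT} and by a
twisted extension of it. An explicit formula for the additive isomorphism is
then extracted from a chain of quasi-isomorphisms, and a character
computation shows that it respects products. We know of no other proof for
general gerbes. The later papers \cite{TTconj,TTLH} take the isomorphism from
\cite{TT}, although \cite[Sec.~3.1]{TTLH} writes down its inverse on forms
when $G$ is abelian and the band is trivial.

In the present paper all of these steps are replaced by Lemma \ref{lem:Phi},
its corollary, and summation over the fibers of two finite coverings. We keep
the closing strategy of \cite[Sec.~5.2]{TT}: pull the obstruction bundles
back from $\B$, and compare three-point functions there with the weight $w$.

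The algebra that we use at a single point belongs to classical Clifford
theory \cite{Clifford}. Lemma \ref{lem:Phi} is a rearrangement of
\cite[Proposition 3.2]{TT}, and is close to Shapiro's description of graded
extensions of semisimple algebras \cite[Sec.~2]{Shapiro}. Finding a twisted
group algebra inside the centralizer of a normal subgroup is an idea of Dade
\cite{Dade}. Related graded algebras occur in Turaev's work
\cite{Turaev1,Turaev2}, and a version of Corollary \ref{cor:zeta}(1) is
implicit in \cite[Sec.~5.3]{TT}. What we add is the observation that this
algebra, carried out over each loop of $\B$, identifies the two de Rham
complexes and their product integrands at once. Only definitions are taken
from \cite{TT}.

\subsection{Structure of the paper}
Sec.~\ref{sec:prelim} contains the definitions. The algebraic lemma is proved
in Sec.~\ref{sec:mackey}, Theorem \ref{intro:main} in Sec.~\ref{sec:ring},
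and Theorem \ref{intro:sheaves} in Sec.~\ref{sec:sheaves}.

\section{Preliminary material}\label{sec:prelim}

\subsection{Orbifolds and groupoids}
Let $\fK\rightrightarrows K_0$ be a proper \'etale groupoid presenting an
orbifold $\X$; see \cite{ALR}. The product $k_1k_2$ is defined when
$t(k_1)=s(k_2)$. An arrow $k$ induces a germ of diffeomorphism from $t(k)$ to
$s(k)$, so the isotropy group $\fK_x$ acts on $T_xK_0$. Put
\[
\Lambda\fK=\coprod_{x\in K_0}\fK_x\subset\fK,\qquad
S_n\fK=\coprod_{x\in K_0}\{(k_1,\dots,k_n)\in\fK_x^n: k_1\cdots k_n=1\}
\subset\fK^n .
\]
Over a chart these spaces are disjoint unions of fixed submanifolds, and
$\fK$ acts on them by conjugation. The quotient of $\Lambda\fK\cong S_2\fK$
is the inertia orbifold $I\X$. The quotient of $S_3\fK$ is the
$2$-multi-sector $\X_{(2)}$.

Now let $\X$ be compact and almost complex. Then the fixed submanifolds are
almost complex, hence oriented. The \emph{age} of $k\in\fK_x$ is
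$\sum\theta_i$, where $e^{2\pi\sqrt{-1}\theta_i}$, $0\le\theta_i<1$, are its
eigenvalues on $T_xK_0$.

A \emph{cutoff function} is a function $\kappa\in C^\infty_c(K_0)$ with
$\sum_{s(k)=x}\kappa(t(k))=1$ for all $x$. The orbifold integral of an
invariant form $\omega$ on $S_n\fK$ is $\int_{S_n\fK}\kappa\,\omega$, where
$\kappa$ is evaluated at the base point. Indeed, the usual definition is the
case $\kappa=\sum_a|\Gamma_a|^{-1}\phi_a|_{U_a}$, for a partition of unity
$\{\phi_a\}$ subordinate to charts $[U_a/\Gamma_a]$ with $U_a\subset K_0$.
Any two cutoff functions $\kappa,\kappa'$ give the same number, namely the
integral of $s^*\kappa\,t^*\kappa'\,s^*\omega$ over the arrows of the action
groupoid.

\subsection{Review of Chen-Ruan cohomology}\label{subsec:cr}
We first recall the obstruction bundle \cite{CR}, \cite[Sec.~4.3]{ALR}. Let
\[
\Pi=\pi_1(\mathbb P^1\setminus\{0,1,\infty\})
=\langle\gamma_1,\gamma_2,\gamma_3\mid\gamma_1\gamma_2\gamma_3=1\rangle .
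\]
A point of $S_3\fK$ is a homomorphism $\varphi:\Pi\to\fK_x$. Its kernel
determines a compact branched Galois cover $\Sigma_\varphi\to\mathbb P^1$, on
which $\Pi$ acts. The fiber of the obstruction bundle at $\varphi$ is
\begin{equation}\label{eq:ob}
Ob_\X|_\varphi=\big(H^{0,1}(\Sigma_\varphi)\otimes T_xK_0\big)^{\Pi}.
\end{equation}
The kernel of $\varphi$ is locally constant and is unchanged by conjugation,
and $\fK$ acts on $Ob_\X$ through the factor $TK_0$.

Let $c$ be a normalized, locally constant $U(1)$-valued $2$-cocycle on $\fK$.
Let $L$ be the trivial flat line bundle on $\fK$, with frame $\ell_k$ and
multiplication
\[
\ell_{k_1}\ell_{k_2}=c(k_1,k_2)\,\ell_{k_1k_2}.
\]
Products over non-composable arrows are declared to be zero. Over units we
identify $L$ with $\C$. The \emph{inner local system} of $c$ is
$L|_{\Lambda\fK}$ with this multiplication. An arrow $k$ acts on it by
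$\ell\mapsto\ell_k\,\ell\,\ell_k^{-1}$. See \cite{Ruan,PRY,TuXu}.

\begin{definition}\label{dfn:cr}
The twisted orbifold cohomology $H^\bullet_{orb}(\X,c,\C)$ is the cohomology
of the complex $\Omega^\bullet(\Lambda\fK,L)^{\fK}$ of invariant $L$-valued
forms, graded by the degree of the form plus twice the age. Let
$\epsilon_2=1$, and let $\epsilon_3$ be an invariant Euler form of $Ob_\X$.
For $n=2,3$ set
\begin{equation}\label{eq:corr}
\langle\beta_1,\dots,\beta_n\rangle^\X_c
=\int_{S_n\fK}\kappa\;\beta_1(k_1)\cdots\beta_n(k_n)\,\epsilon_n .
\end{equation}
Here $\beta_i(k_i)$ is the pull-back of $\beta_i$ by the $i$-th projection.
Forms are multiplied by the wedge product and coefficients are multiplied in
$L$, so the integrand is scalar. The case $n=2$ is the non-degenerate
\emph{orbifold Poincar\'e pairing}. The product $\star$ is defined by
\[
\langle\beta_1\star\beta_2,\beta_3\rangle^\X_c
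=\langle\beta_1,\beta_2,\beta_3\rangle^\X_c\qquad\text{for all }\beta_3.
\]
For $c=1$ this is the Chen-Ruan ring $H^\bullet_{\rm CR}(\X,\C)$, and we drop
the subscript $c$.
\end{definition}

\subsection{Gerbes and their duals}\label{subsec:dual}
We use the definitions of \cite[Sec.~4.2]{TT}. After the atlas is refined, a
$G$-gerbe $\Y\to\B$ is presented by an extension of proper \'etale groupoids
over a common manifold $M$,
\[
M\times G\longrightarrow\fH\overset{j}{\longrightarrow}\fQ,
\]
where $j$ has a smooth section $\sigma$ preserving units; see also
\cite{LSX}. Thus $(g,q)\mapsto g\sigma(q)$ is a diffeomorphism
$G\times\fQ\to\fH$. Define the locally constant function $\tau$ with values
in $G$ by
\[
\sigma(q_1)\sigma(q_2)=\tau(q_1,q_2)\sigma(q_1q_2).
\]

Regard $\hG$ as a set of representatives $(\rho,V_\rho)$ of the irreducible
unitary representations of $G$, and put $V=\bigoplus_\rho V_\rho$. By the
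Wedderburn decomposition \cite[Proposition 3.29]{FH}, the action on $V$
identifies
\begin{equation}\label{eq:wedderburn}
\C G=\bigoplus_{\rho\in\hG}\End(V_\rho)\subset\End(V).
\end{equation}
Write $e_\rho\in\C G$ for the identity of $V_\rho$.

Let $\rho q\in\hG$ be the representative of
$g\mapsto\rho(\sigma(q)g\sigma(q)^{-1})$. This is a right action of $\fQ$,
because inner automorphisms fix $\hG$. The \emph{dual orbifold} $\hY$ is
presented by $\hQ=\hG\rtimes\fQ$, in which $(\rho,q)$ has source
$(\rho,s(q))$ and target $(\rho q,t(q))$.

Choose unitary intertwiners $T^\rho_q:V_\rho\to V_{\rho q}$, locally constant
in $q$ and equal to the identity over units. In terms of
$T_q=\bigoplus_\rho T_q^\rho\in\End(V)$, the intertwining property reads
\begin{equation}\label{eq:T}
\sigma(q)\,b\,\sigma(q)^{-1}=T_q^{-1}\,b\,T_q,\qquad b\in\C G .
\end{equation}
The \emph{dual gerbe} $c$ is defined by
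\begin{equation}\label{eq:c}
T_{q_2}T_{q_1}\tau(q_1,q_2)=c^\rho(q_1,q_2)\,T_{q_1q_2}
\qquad\text{on }V_\rho .
\end{equation}
The scalar $c^\rho(q_1,q_2)\in U(1)$ exists by Schur's lemma, since the two
operators intertwine the same irreducible representations. It is normalized
and locally constant. From now on $L$ is the associated line bundle on $\hQ$,
with frame $\ell_{\rho,q}$.

\section{Groupoid extensions and the Mackey machine}\label{sec:mackey}

\subsection{The linearized extension}
For $q\in\fQ$ let $E_q=\C G\cdot\sigma(q)$ be the vector space with basis
$j^{-1}(q)$. These spaces form a flat bundle $E$ on $\fQ$. The product of
$\fH$ extends to associative bilinear maps
$E_{q_1}\times E_{q_2}\to E_{q_1q_2}$.

We view $\Hom(V_{\rho q},V_\rho)$ as a block of $\End(V)$. If $a$ lies in
this block, then $aT_q\in\End(V_\rho)\subset\C G$.

\begin{lemma}\label{lem:Phi}
The maps
\[
\Phi:\bigoplus_{\rho\in\hG}\Hom(V_{\rho q},V_\rho)\otimes L_{\rho,q}
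\longrightarrow E_q,\qquad
a\otimes\ell_{\rho,q}\longmapsto(aT_q)\,\sigma(q),
\]
form an isomorphism of flat bundles. Over units it is
\eqref{eq:wedderburn}, and over composable arrows of $\fQ$ it satisfies
\begin{equation}\label{eq:mult}
\Phi(a\otimes\ell)\,\Phi(b\otimes\ell')=\Phi(ab\otimes\ell\ell').
\end{equation}
\end{lemma}

\begin{proof}
The map $a\mapsto aT_q$ is a bijection
$\Hom(V_{\rho q},V_\rho)\to\End(V_\rho)$, locally constant in $q$. By
\eqref{eq:wedderburn}, $\Phi$ is therefore a flat isomorphism. Over units,
$T_q$ and $\sigma(q)$ are identities.

Take $\ell=\ell_{\rho,q_1}$ and $\ell'=\ell_{\rho',q_2}$. Moving
$\sigma(q_1)$ past $bT_{q_2}$ by \eqref{eq:T}, and then using \eqref{eq:c},
we get
\[
(aT_{q_1})\sigma(q_1)\,(bT_{q_2})\sigma(q_2)
=\big(ab\,T_{q_2}T_{q_1}\tau(q_1,q_2)\big)\sigma(q_1q_2)
=c^\rho(q_1,q_2)\,(ab\,T_{q_1q_2})\,\sigma(q_1q_2).
\]
This is \eqref{eq:mult}. If $\rho'\neq\rho q_1$, then $ab=0$ and both sides
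vanish.
\end{proof}

In particular, the associativity of $E$ implies that of $L$, which is the
cocycle identity for $c$.

\subsection{The centralizer of $G$}
For $q\in\Lambda\fQ$ put
\[
Z_q=\{z\in E_q: gzg^{-1}=z\text{ for all }g\in G\}.
\]
The groupoid $\fH$ acts on $Z$ by conjugation. Since $G$ acts trivially, this
is an action of $\fQ$. When $\rho q=\rho$, define
\[
\zeta(\ell)=\Phi(e_\rho\otimes\ell),\qquad\ell\in L_{\rho,q}.
\]
Let $\delta:\C G\to\C$ be the coefficient of the identity element.

\begin{corollary}\label{cor:zeta}\hfill
\begin{enumerate}
\item The maps $\zeta:\bigoplus_{\rho q=\rho}L_{\rho,q}\to Z_q$ form an
isomorphism of flat bundles on $\Lambda\fQ$.
\item This isomorphism is $\fQ$-equivariant.
\item Over loops with a common base point,
$\zeta(\ell)\zeta(\ell')=\zeta(\ell\ell')$.
\item If $q$ is a unit and $\lambda\in L_{\rho,q}=\C$, then
$\delta(\zeta(\lambda))=|G|\,w(\rho)\,\lambda$.
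\end{enumerate}
\end{corollary}

\begin{proof}
(1) By \eqref{eq:mult},
$g\,\Phi(a\otimes\ell)\,g^{-1}=\Phi(gag^{-1}\otimes\ell)$. By Schur's lemma,
$\Hom_G(V_{\rho q},V_\rho)$ is $\C e_\rho$ if $\rho q=\rho$ and is zero
otherwise.

(2) Let $h\in\fH$ lie over an arrow $r$ whose target is the base point of
$q$. Let $\ell\in L_{\rho r,q}$, where $q$ fixes $\rho r$, and put
$u=\ell_{\rho,r}$. Write $h=\sum_{\pi\in\hG}\Phi(a_\pi\otimes\ell_{\pi,r})$.
Then \eqref{eq:mult} gives
\[
h\,\zeta(\ell)=\Phi(a_\rho\otimes u\ell)=\zeta(u\ell u^{-1})\,h .
\]

(3) This is a case of \eqref{eq:mult}.

(4) We have $\zeta(\lambda)=\lambda e_\rho$. The trace of $e_\rho$ on $\C G$
is $|G|\,\delta(e_\rho)$, and by \eqref{eq:wedderburn} it is also
$(\dim V_\rho)^2=|G|^2w(\rho)$.
\end{proof}

\section{Results on Chen-Ruan orbifold cohomology rings}\label{sec:ring}

In this section $\B$ is compact and almost complex, and $\Y$ and $\hY$ carry
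the induced structures.

\subsection{Comparison of sectors}
Every lift of a loop of $\fQ$ is a loop of $\fH$. In a lift of
$(q_1,\dots,q_n)\in S_n\fQ$ to $S_n\fH$, the first $n-1$ entries are
arbitrary and determine the last. Hence
\[
\Lambda\fH\cong G\times\Lambda\fQ,\qquad S_n\fH\cong G^{n-1}\times S_n\fQ .
\]
Likewise $\Lambda\hQ\subset\hG\times\Lambda\fQ$ and
$S_n\hQ\subset\hG\times S_n\fQ$ are the open and closed subsets on which the
loops fix $\rho$. All four spaces are thus finite coverings of $\Lambda\fQ$
or $S_n\fQ$, and we identify tangent spaces along the covering maps. An arrow
of $\fH$ or $\hQ$ induces the same germ on $M$ as its image in $\fQ$. So the
coverings preserve the fixed submanifolds, their orientations, and the age.

\begin{lemma}\label{lem:ob}
As equivariant bundles, $Ob_\Y$ and $Ob_{\hY}$ are the pull-backs of $Ob_\B$.
\end{lemma}

\begin{proof}
The isotropy groups of $\hQ$ inject into those of $\fQ$, so for $\hY$ nothing
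changes in \eqref{eq:ob}. For $\varphi:\Pi\to\fH_x$, the finite group
$N=\ker(j\varphi)/\ker\varphi$ acts trivially on $T_xM$, and
$\Sigma_\varphi/N=\Sigma_{j\varphi}$. Invariant holomorphic $1$-forms on a
curve are exactly the pull-backs of holomorphic $1$-forms on the quotient.
Hence $H^{0,1}(\Sigma_\varphi)^N=H^{0,1}(\Sigma_{j\varphi})$, and
\[
\big(H^{0,1}(\Sigma_\varphi)\otimes T_xM\big)^\Pi
=\big(H^{0,1}(\Sigma_{j\varphi})\otimes T_xM\big)^\Pi .
\]
This identification is the identity on $T_xM$ and otherwise depends only on
the two kernels. It is therefore smooth and equivariant.
\end{proof}

\subsection{Isomorphism between de Rham complexes}
For a form $\alpha$ on $\Lambda\fH$ and an $L$-valued form $\beta$ on
$\Lambda\hQ$, define $E$-valued forms on $\Lambda\fQ$ by
\begin{equation}\label{eq:flat}
\alpha^\flat(q)=\sum_{j(h)=q}\alpha(h)\,h,\qquad
\beta^\flat(q)=\sum_{\rho q=\rho}\zeta\big(\beta(\rho,q)\big).
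\end{equation}

\begin{proposition}\label{prop:forms}
The formulas \eqref{eq:flat} give isomorphisms of complexes
\[
\Omega^\bullet(\Lambda\fH)^{\fH}
\overset{\simeq}{\longrightarrow}
\Omega^\bullet(\Lambda\fQ,Z)^{\fQ}
\overset{\simeq}{\longleftarrow}
\Omega^\bullet(\Lambda\hQ,L)^{\hQ},
\]
which preserve both the degree of forms and the age.
\end{proposition}

\begin{proof}
The sheets of $\Lambda\fH\to\Lambda\fQ$ are a flat frame of $E$, and the
components of $\alpha^\flat$ in this frame are the restrictions of $\alpha$
to the sheets. So $\alpha\mapsto\alpha^\flat$ is an isomorphism of complexes
$\Omega^\bullet(\Lambda\fH)\to\Omega^\bullet(\Lambda\fQ,E)$. Conjugation by
$\fH$ moves the sheets and the frame in the same way, so $\alpha$ is
$\fH$-invariant exactly when $\alpha^\flat$ is. The kernel $G$ acts trivially
on $\Lambda\fQ$. Invariance under $G$ therefore says that $\alpha^\flat$
takes values in $Z$, and what remains is invariance under $\fQ$.

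In the same way, an invariant $L$-valued form on the covering $\Lambda\hQ$ is
a $\fQ$-invariant form on $\Lambda\fQ$ with values in
$\bigoplus_{\rho q=\rho}L_{\rho,q}$. By Corollary \ref{cor:zeta}(1) and (2),
$\zeta$ identifies this equivariant flat bundle with $Z$.

Both maps act only on coefficients over a given $q$, so they preserve the
degree and the age.
\end{proof}

Define $\Psi$ by
\begin{equation}\label{eq:Psi}
(\Psi\beta)^\flat=\beta^\flat .
\end{equation}
It is an isomorphism of complexes. It induces an isomorphism of graded vector
spaces $H^\bullet_{orb}(\hY,c,\C)\to H^\bullet_{\rm CR}(\Y,\C)$, which we
also denote by $\Psi$.

\subsection{Products and pairings}

\begin{theorem}\label{thm:main}
For $n=2,3$ and $\beta_1,\dots,\beta_n\in H^\bullet_{orb}(\hY,c,\C)$,
\begin{equation}\label{eq:compare}
\langle\Psi\beta_1,\dots,\Psi\beta_n\rangle^\Y
=\langle\beta_1,\dots,\beta_{n-1},w\beta_n\rangle^{\hY}_c .
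\end{equation}
The map $\Psi$ is an isomorphism of graded $\C$-algebras.
\end{theorem}

\begin{proof}
Represent the $\beta_i$ by closed invariant forms, and put
$\alpha_i=\Psi\beta_i$. On $S_n\fQ$, Eq.~\eqref{eq:Psi} gives an equality of
$\C G$-valued forms
\[
\alpha_1^\flat(q_1)\cdots\alpha_n^\flat(q_n)
=\beta_1^\flat(q_1)\cdots\beta_n^\flat(q_n).
\]
Apply $|G|^{-1}\delta$. On the left this selects the lifts whose product is
$1$. On the right use Corollary \ref{cor:zeta}(3) and (4), noting that terms
with different $\rho$ multiply to zero. The result is
\begin{equation}\label{eq:pointwise}
\frac1{|G|}\sum_{\substack{j(h_i)=q_i\\ h_1\cdots h_n=1}}
\alpha_1(h_1)\cdots\alpha_n(h_n)
=\sum_{\substack{\rho\in\hG\\ \rho q_i=\rho\ \forall i}}
w(\rho)\,\beta_1(\rho,q_1)\cdots\beta_n(\rho,q_n).
\end{equation}
The two sums run over the fibers of $S_n\fH\to S_n\fQ$ and
$S_n\hQ\to S_n\fQ$.

Let $\kappa$ and $\epsilon_n$ be as in \eqref{eq:corr} for $\fQ$. An arrow of
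$\fQ$ has $|G|$ lifts to $\fH$, and one lift to $\hQ$ with a given source.
Hence $\kappa/|G|$ is a cutoff function for $\fH$, and $\kappa$ is one for
$\hQ$. By Lemma \ref{lem:ob}, the pull-backs of $\epsilon_n$ may be used for
both $\Y$ and $\hY$. Multiplying \eqref{eq:pointwise} by $\kappa\epsilon_n$
and integrating over $S_n\fQ$ therefore gives \eqref{eq:compare}.

Finally, for every $\beta_3$, the cases $n=3$ and $n=2$ of
\eqref{eq:compare} give
\[
\langle\Psi\beta_1\star\Psi\beta_2,\Psi\beta_3\rangle^\Y
=\langle\beta_1,\beta_2,w\beta_3\rangle^{\hY}_c
=\langle\beta_1\star\beta_2,w\beta_3\rangle^{\hY}_c
=\langle\Psi(\beta_1\star\beta_2),\Psi\beta_3\rangle^\Y .
\]
Since $\Psi$ is onto and the pairing is non-degenerate, $\Psi$ is
multiplicative. Being bijective, it preserves the unit.
\end{proof}

This completes the proof of Theorem \ref{intro:main}.

\begin{remark}\label{rmk:I}
Let $\alpha=\Psi\beta$, and write
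$\beta(\rho,q)=\beta_{\rho,q}\,\ell_{\rho,q}$ for $\rho q=\rho$. The
$\rho$-block of \eqref{eq:Psi} reads
$\sum_g\alpha(g\sigma(q))\rho(g)=\beta_{\rho,q}T^\rho_q$. Therefore
\[
\beta_{\rho,q}=\frac1{\dim V_\rho}\sum_{g\in G}
\alpha(g\sigma(q))\tr\big(\rho(g)(T_q^\rho)^{-1}\big).
\]
So $\Psi^{-1}$ is the map $I$ of \cite[Eq.~(4.13)]{TT}.
\end{remark}

\section{Sheaves on gerbes and Morita equivalence}\label{sec:sheaves}

In this section $\B$ is any orbifold. Choose an orthonormal basis
$(v_i^\rho)$ of each $V_\rho$, with matrix units
$e^\rho_{ik}=v_i^\rho(v_k^\rho)^*\in\C G$. Write $v_\rho=v_1^\rho$ and
$p=\sum_\rho e^\rho_{11}$. By Lemma \ref{lem:Phi},
\begin{equation}\label{eq:corner}
\iota:\bigoplus_{\rho\in\hG}L_{\rho,q}\longrightarrow pE_qp,\qquad
\iota(\ell)=\Phi(v_\rho v_{\rho q}^*\otimes\ell),
\end{equation}
is a multiplicative isomorphism of flat bundles on $\fQ$. We identify flat
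bundles with their sheaves of flat sections.

\subsection{Twisted sheaves}
Sheaves are sheaves of complex vector spaces, or of modules over a structure
sheaf pulled back from $\B$. A sheaf on $\Y$ is a sheaf $\F$ on $M$ with an
action of $\fH$. Equivalently, it has a continuous, unital and associative
action $E_q\otimes\F_{t(q)}\to\F_{s(q)}$. A $c$-twisted sheaf on $\hY$ is a
family $(\F^\rho)_{\rho\in\hG}$ of sheaves on $M$ with such an action
$L_{\rho,q}\otimes\F^{\rho q}_{t(q)}\to\F^\rho_{s(q)}$.

\begin{theorem}\label{thm:sheaves}
The functor $(\F^\rho)\mapsto\bigoplus_\rho V_\rho\otimes\F^\rho$, where
$\Phi(a\otimes\ell)$ acts as $a\otimes\ell$, is an equivalence from
$c$-twisted sheaves on $\hY$ to sheaves on $\Y$.
\end{theorem}

\begin{proof}
The formula defines an action by Lemma \ref{lem:Phi}. In the other direction
send $\F$ to $(e^\rho_{11}\F)_\rho$, on which $L$ acts through $\iota$. One
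composite is isomorphic to the identity by $f\mapsto v_\rho\otimes f$. For
the other, the natural map
\[
\bigoplus_\rho V_\rho\otimes e^\rho_{11}\F\longrightarrow\F,\qquad
v\otimes f\longmapsto(vv_\rho^*)f,
\]
has inverse $f\mapsto\sum_{\rho,i}v_i^\rho\otimes e^\rho_{1i}f$. It is
equivariant because, by \eqref{eq:mult},
$\Phi(a\otimes\ell)\cdot vv_{\rho q}^*=(av)v_\rho^*\cdot\iota(\ell)$ for
$v\in V_{\rho q}$.
\end{proof}

\subsection{Crossed product algebras}
Let $\A$ be a $\fQ$-sheaf of unital $\C$-algebras. Grouping arrows by their
images in $\fQ$, we can write the crossed product and the twisted crossed
product as the convolution algebras
\[
A=\A\rtimes\fH=\Gamma_{\rm cpt}(\fQ,s^*\A\otimes E),\qquad
B=\A\rtimes_c\hQ
=\Gamma_{\rm cpt}\Big(\fQ,s^*\A\otimes\bigoplus_\rho L_{\rho,\bullet}\Big).
\]
They need not have units. As in \cite[Remark 4.9]{TT}, Morita equivalence is
understood in the setting of quasi-unital algebras. All that we need from
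this setting is that multiplication $A\otimes_AA\to A$ is an isomorphism. The
argument is the same for algebraic and for bornological tensor products.

\begin{theorem}\label{thm:morita}
We have $B\cong pAp$, and the bimodules $Ap$ and $pA$ give a Morita
equivalence between $A$ and $B$.
\end{theorem}

\begin{proof}
The algebra $\C G$ acts on both sides of $A$ through $E$, and
\eqref{eq:corner} identifies $B$ with $pAp$. Then
$pA\otimes_AAp=p(A\otimes_AA)p\cong B$.

It remains to invert the natural map $\mu:Ap\otimes_BpA\to A\otimes_AA$. Put
$a_i=\sum_\rho e^\rho_{i1}$ and $b_i=\sum_\rho e^\rho_{1i}$, where the sums
are over $\dim V_\rho\ge i$. Then $\sum_ia_ib_i=1$. Set
$\nu(x\otimes y)=\sum_ixa_i\otimes b_iy$. This is well defined on
$A\otimes_AA$: since $b_kza_i\in B$, both $xz\otimes y$ and $x\otimes zy$ go
to $\sum_{i,k}xa_k(b_kza_i)\otimes b_iy$. We have $\nu\mu=1$, because
$a_1=b_1=p$ and $pa_i=0$ for $i>1$. We have $\mu\nu=1$, because
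$\mu\nu(x\otimes y)$ and $x\otimes y$ have the same image $xy$ in $A$.
\end{proof}

\end{document}
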